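# Ergodicity and chaos in no-slip billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinning disc has two ideal collision laws, specular and no-slip. We prove three results on the ergodic theory of the no-slip law. First, no Sinai table and no bounded simply connected smooth table is ergodic, for any positive moment of inertia. Second, ergodic no-slip billiards nevertheless exist: a generic $C^1$ table is ergodic. Third, an explicit family of convex tables has positive metric entropy.

## 1. Introduction

### The model

Let $Q$ be the region of the plane, or of a flat torus, available to the centre of the disc. The collision law does not involve the radius of the disc, and we prescribe $Q$ directly. Parametrize $\partial Q$ by arclength $s$ with $Q$ on the left. Let $t$ be the unit tangent and $n$ the inward normal, with $t'=\kappa n$. Thus $\kappa<0$ on dispersing walls.

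Let $\gamma\in(0,1]$ be the radius of gyration of the disc divided by its radius. A uniform disc has $\gamma=1/\sqrt2$. Put
$$c=(1+\gamma^2)^{-1/2},\qquad \sigma=\gamma c,\qquad a=ct+\sigma e,\qquad b=ce-\sigma t,$$
where $e=t\times n$ is the vertical unit vector. The frame $(a,n,b)$ is orthonormal and right-handed.

A velocity is a unit vector $v=\bar v+v_0e\in\mathbb R^3$, where $\bar v$ is the velocity of the centre and $v_0$ is the scaled spin. It is constant between collisions. The no-slip collision [BG, CFW] is the half-turn about $a$:
$$\mathcal Cv=2(a\cdot v)a-v .$$

The flow preserves volume on $Q\times S^2$. The collision map $T$ acts on $M=\{(s,v):v\cdot n>0\}$ and preserves
$$d\mu=(v\cdot n)\,ds\,dv=ds\,du\,dw,\qquad u=a\cdot v,\quad w=b\cdot v .$$
The flow is ergodic if and only if $T$ is. Both are defined almost everywhere even for piecewise $C^1$ boundaries, since by Sard's lemma in one variable almost every line of a given direction is transverse to $\partial Q$.

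### Previous results

Cox, Feres and Ward [CFW] classified collision laws and established the invariance of $\mu$ with a view to ergodic theory. The main known results on stability are these.

- Broomhead and Gutkin [BG] proved that orbits in a strip are bounded.
- Wojtkowski [W2] found linearly stable orbits in a no-slip Sinai billiard. He noted that nonlinear stability would require a reversible KAM analysis.
- Cox and Feres [CF] asked whether the standard constructions of ergodic billiards work for the no-slip law, and gave evidence that they do not.
- Cox, Feres and Zhang [CFZ] proved that polygons are never ergodic. They also found linear stability thresholds for period-two orbits between curved walls.

Non-ergodicity of Sinai tables has been asserted on the basis of linear analysis and simulations. However, as [A+] records, only linear stability had been proved for curved scatterers. To my knowledge, no no-slip billiard with $\gamma>0$ was known to be ergodic or to have positive metric entropy.

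### New results

Call a periodic orbit *trapping* if each of its neighbourhoods contains a forward invariant set of positive measure. A trapping orbit rules out ergodicity.

**Theorem A.** *For every $\gamma\in(0,1]$, each of the following tables has a trapping orbit of period two, and so is not ergodic.*

1. *Every Sinai table: a flat torus minus a nonempty finite family of disjoint convex $C^\infty$ scatterers of nonvanishing curvature. The horizon may be finite or infinite.*
2. *Every bounded simply connected planar $C^\infty$ table other than a disc.*
3. *Every bounded planar $C^\infty$ table, with any number of holes, whose outer boundary contains no circular arc.*
4. *Every piecewise $C^\infty$ table with a corner of angle in $(0,\pi)$ at which the two curvatures are both positive or both negative.*

*Tables whose outer boundary is a circle are not ergodic either. In particular, no bounded planar real-analytic table is ergodic.*

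Sinai's ergodic theorem [Si] therefore fails on every Sinai table as soon as the particle has any moment of inertia. Parts 2 and 3 are analogues of Lazutkin's theorem [L] that need no convexity.

**Theorem B.** *Let $\gamma\in(0,1]$. In the Baire space of $C^1$ embeddings of the circle in the plane, those bounding an ergodic no-slip billiard form a dense $G_\delta$ set.*

**Theorem C.** *Let $\gamma<1$, and let $Q$ be the convex hull of the unit disc and a point at distance $d$ from its centre, where $1<d<\gamma^{-2}$. Then $T$ has a positive Lyapunov exponent almost everywhere on an explicit invariant set of positive measure, and $h_\mu(T)>0$.*

For a uniform disc the condition is $1<d<2$. These results leave open whether some piecewise $C^\infty$ table not covered by Theorem A is ergodic.

## 2. A criterion for trapping

A *chord* is a segment from $q_1=q(s_1)$ to $q_2=q(s_2)$ that is transverse to $\partial Q$ at its ends and otherwise lies in the interior of $Q$. Being a chord is an open condition on $(s_1,s_2)$.

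Let $\ell$ be the length of a chord and $\phi$ its direction. Write the directions of $t_1$ and $t_2$ as $\phi-\psi_1$ and $\phi+\psi_2$, with $\psi_i\in(0,\pi)$. Put $F=\psi_2-\psi_1$. With $\partial_i=\partial/\partial s_i$,
$$\partial_1\ell=-\cos\psi_1,\quad \partial_2\ell=\cos\psi_2,\quad \partial_i\phi=\frac{\sin\psi_i}{\ell},\quad \partial_iF=\kappa_i-\frac{2\sin\psi_i}{\ell}.\tag{1}$$

Let $Z=\{F=0\}$ be the set of *symmetric* chords, on which we write $\psi=\psi_1=\psi_2$. A chord is symmetric exactly when some circle is tangent to $\partial Q$ at both its ends. That circle has curvature $2\sin\psi/\ell$. Define
$$B_i=\sin\psi_i\,(2\sin\psi_i-\kappa_i\ell)=-\ell\sin\psi_i\,\partial_iF,\qquad A_i=1-c^2B_i,\qquad P=A_1A_2.\tag{2}$$
Where $P\ne1$ we have $\nabla F\neq0$, so $Z$ is a smooth curve there.

**Proposition 1.** *If $P$ is not locally constant on $Z\cap\{0<P<1\}$, there is a trapping orbit of period two.*

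The proof uses a reversible KAM lemma in the tradition of Moser and Sevryuk [Mo, Se]. We prove the version we need.

### A KAM lemma

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb A_r=\mathbb T\times[-r,r]^2$, and let $R(x,y)=(-x,y)$. Write $\|\cdot\|_i$ for the $C^i$ norm, and fix $k=82$. Call $f=\tau+g:\mathbb A_3\to\mathbb T\times\mathbb R^2$ *$N$-good* if $fRf=R$ on $\mathbb A_2$ and
$$\tau(x,y)=(x+\omega(y),y),\qquad \omega(y)=\omega_0+N^{-6}y_1,\qquad \|g\|_0\le N^{-34},\qquad \|g\|_k\le N^{26}.$$

**Lemma 2.** *If $f$ is $N$-good and $N$ exceeds an absolute constant, then the points whose forward orbits stay in $\mathbb A_2$ form a set of positive measure.*

*Proof.* All implied constants are absolute.

**Subdivision.** Pack all but an $O(1/N)$ fraction of $[-1,1]^2$ with squares of half-side $N^{-3}(1+1/N)$. Keep the square with centre $y^*$ if
$$\operatorname{dist}(j\omega(y),\mathbb Z)\ge N^{-8}\quad\text{whenever } 1\le j\le N,\ \ |y-y^*|_\infty\le6N^{-3}.$$
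On a discarded square, $\operatorname{dist}(j\omega,\mathbb Z)<13N^{-8}$ for some $j\le N$. Such $\omega\in\mathbb T$ form a set of measure at most $26N^{-7}$. The discarded squares therefore have total area $O(1/N)$.

Near a retained square, use $N^3(y-y^*)$ as the new variable $y$, and keep the names $f,\tau,g,\omega$. Now $\omega$ has slope $\eta=N^{-9}$. On $\mathbb A_6$,
$$\|g\|_0\le N^{-31},\qquad \|g\|_1=O(N^{-30}),\qquad \|g\|_k\le N^{29},$$
where the middle bound comes from interpolation.

**The linearized equation.** For a vector function $h$ put
$$h^*=-D\tau\,R\,(h\circ R\tau),\qquad \mathcal Lh=D\tau\,h-h\circ\tau .$$
From $\tau R\tau=R$ we get $\mathcal L(RhR)=(\mathcal Lh)^*$. Expanding $fRf=R$ gives $g^*=g+O(N^{-61})$ on $\mathbb A_5$. In particular, the $x$-average of the $y$-component $g^y$ is $O(N^{-61})$.

Define the Fourier coefficients of $h$ in $x$, for $0<|j|\le N$, by
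$$h^y_j=\frac{g^y_j}{1-e^{2\pi ij\omega}},\qquad h^x_j=\frac{g^x_j-\eta h^{y_1}_j}{1-e^{2\pi ij\omega}} .$$
Put $h_0^{y_1}=g_0^x/\eta$, and let all other coefficients vanish. The omitted modes $|j|>N$ of $g$ contribute $O(N^{1-k}\|g\|_k)$, so
$$\mathcal Lh=g+O(N^{-52}).$$
The divisors have modulus at least $N^{-8}$, and their derivatives are $O(N^{-8})$. Hence $\|h\|_i=O(N^9\|g\|_i)$ for $i\le k$, which gives
$$\|h\|_1=O(N^{-21}),\qquad \|h\|_k=O(N^{38}).$$
Replace $h$ by $(h+RhR)/2$. All these estimates persist, and $H=\mathrm{id}+h$ now commutes with $R$.

**The new map.** Put $f'=HfH^{-1}=\tau+g'$ on $\mathbb A_3$. Then
$$g'\circ H=(g-\mathcal Lh)+(h\circ f-h\circ\tau)=O(N^{-52}).$$
The usual estimates for composition and inversion under $C^1$ bounds give
$$\|g'\|_k=O(1+\|h\|_k+\|g\|_k)=O(N^{38}).$$
Thus $f'$ is $N^{3/2}$-good. Its *core* $H^{-1}(\mathbb A_1)$ lies in $\mathbb A_{1+1/N}$, which is the region over the retained square, and fills all but an $O(1/N)$ fraction of it.

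**Iteration.** Repeat the construction with $N_m=N^{(3/2)^m}$. Let $K_m$ be the union of the cores of generation $m$, in the original coordinates. The coordinate changes are compositions of affine maps and maps with Jacobian $1+O(N_m^{-21})$, so their volume distortion is uniformly bounded. Therefore
$$K_{m+1}\subset K_m,\qquad |K_{m+1}|\ge(1-O(1/N_m))\,|K_m|,$$
and $\bigcap K_m$ has positive measure. A point of $K_m$ stays in its own copy of $\mathbb A_2$, and hence in the original one, for $\lfloor N_m^{34}\rfloor$ iterates. So points of $\bigcap K_m$ never leave. ∎

### Proof of Proposition 1

We have $T=RS$, where
$$R(s,v)=(s,-\mathcal Cv),\qquad S(s_1,v)=(s_2,-v)$$
are involutions and $s_2$ is the next point of impact. In coordinates, $R(s,u,w)=(s,-u,w)$.

Put $u_i=a_i\cdot v=c|\bar v|\cos\psi_i+\sigma v_0$. Each symmetric chord carries exactly one velocity with $u_1=u_2=0$. The resulting states form a set $\Gamma$ fixed by both $R$ and $R'=SRS$, and hence by $T^2=RR'$.

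At a point of $\Gamma$, let $\xi_i$ be the tangent vector with $\delta s_i=0$ and $\delta v=a_i$. Then $du_i(\xi_i)=1$ and
$$DR=I-2\xi_1\otimes du_1,\qquad DR'=I-2\xi_2\otimes du_2 .$$
Along $\xi_1$ we have $\delta\phi=-c\sin\psi/|\bar v|$, so $\delta s_2=-c\ell/|\bar v|$ by (1). Since $n_2\cdot v=-|\bar v|\sin\psi$,
$$du_2(\xi_1)=a_1\cdot a_2+c\kappa_2(n_2\cdot v)\,\delta s_2=1-2c^2\sin^2\psi+c^2\kappa_2\ell\sin\psi=A_2 .$$
In the same way $du_1(\xi_2)=A_1$. (Compare the linear analysis in [W2, CFZ].)

Choose a point of $Z$ where $0<P<1$ and $P$ has nonzero derivative along $Z$. Near it, $\Gamma$ is a smooth curve transverse to the planes $E=\operatorname{span}(\xi_1,\xi_2)$. Give $E$ the inner product
$$\langle\xi_1,\xi_1\rangle=|A_2|,\qquad\langle\xi_2,\xi_2\rangle=|A_1|,\qquad\langle\xi_1,\xi_2\rangle=A_1|A_2|,$$
whose determinant is $P-P^2>0$. Both $DR$ and $DR'$ are orthogonal reflections of $E$. Their product is a rotation by $2\pi\omega$, where $\cos^2\pi\omega=P$. Thus $\omega$ is a local coordinate on $\Gamma$.

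Identify each $E$ isometrically with $\mathbb C$, with $\xi_1$ imaginary. Use the chart $(\omega,\zeta)\mapsto\Gamma(\omega)+\zeta$, where the sum is taken in the coordinates $(s,u,w)$. Since $R$ is linear in those coordinates,
$$R(\omega,\zeta)=(\omega,\bar\zeta),\qquad T^2(\omega,\zeta)=(\omega,e^{2\pi i\omega}\zeta)+O(|\zeta|^2).$$

Fix a large $N$ and substitute
$$\omega=\omega_0+N^{-6}y_1,\qquad \zeta=r(5+y_2)e^{2\pi ix}.$$
As $r\to0$ we get $T^2=\tau+O(r)$ in $C^k(\mathbb A_3)$, so Lemma 2 applies. Taking $N$ large and then $r$ small places the resulting set in any prescribed neighbourhood of $\Gamma(\omega_0)$. ∎

## 3. Sinai tables: proof of Theorem A(1)

Lift the table to the plane. Any two scatterers are joined by symmetric segments with $0<P<1$, but other scatterers may block these segments. We avoid this by an extremal choice of the pair.

Let $\lambda>0$ be the least length of a segment that is tangent to a scatterer at one end and has its other end on a different scatterer. The minimum exists by periodicity. Let it be attained by a segment from the tangency point $q_1\in\partial K_1$ to $p\in\partial K_2$. By minimality this segment meets no third scatterer. Reflecting the plane if necessary, we may assume its direction is $t_1$.

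The segment is transverse to $\partial K_2$ at $p$. Otherwise, moving $q_1$ by $\epsilon$ in the appropriate direction would shorten it by an amount of order $\sqrt\epsilon$.

**Non-blocking principle.** *Consider a continuous path of segments from $K_1$ to $K_2$, all of length less than $2\lambda$. If one of them misses all other scatterers, then they all do.*

Indeed, the first segment to meet a third scatterer would be tangent to it at an interior point. One of its two pieces would then contradict the definition of $\lambda$.

**Step 1: a short symmetric chord.** Start with the segment $q_1p$, for which $\psi_1=0<\psi_2<\pi$. Keep $q_1$ fixed and increase $s_2$. By (1), $\psi_1$ increases and $\psi_1+\psi_2$ decreases, while $F$ decreases at a rate bounded away from zero. We therefore reach $\psi_1=\psi_2=\psi_0\in(0,\pi/2)$.

During this motion, the two tangent lines and the segment form a triangle with base angles $\psi_1\le\psi_2$. Let $V$ be its apex. The tangent line at $q_2$ separates $q_1$ from $p\in K_2$, so $V\in[q_1,p]$. Hence
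$$|q_2V|\le|q_1V|\le\lambda,$$
and so $\ell<2\lambda$ throughout. By the principle, we end at a symmetric chord of $Q$. Its tangent length
$$L=\frac{\ell}{2\cos\psi}$$
equals $|q_1V|\le\lambda$.

**Step 2: the family through it.** Ignore the other scatterers for the moment. Since $\kappa_i<0$, we have $B_i>0$. By (2), the curve $Z$ can be parametrized so that $\dot s_1=1/B_1$ and $\dot s_2=-1/B_2$. Put
$$\mathcal H=\frac1{B_1}+\frac1{B_2}.$$
Then (1) and (2) give
$$\dot\psi=\frac12\Big(\frac{|\kappa_1|}{B_1}+\frac{|\kappa_2|}{B_2}\Big)=\frac{1-\mathcal H\sin^2\psi}{\ell\sin\psi}>0,\qquad \dot\ell=-\mathcal H\cos\psi,\qquad \frac{\dot L}{L}=\frac{1-\mathcal H}{\ell\cos\psi}.\tag{3}$$
By compactness the family continues over all $\psi\in(0,\pi/2]$. On this interval $\ell$ is decreasing.

At $\psi=\pi/2$ we have $B_i>2$, so $\mathcal H<1$. As $\psi\to0$ we have $\mathcal H\to\infty$. Let $\psi_*$ be the largest value below $\pi/2$ at which $\mathcal H=1$. By (3), $L$ increases on $[\psi_*,\pi/2)$.

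It follows that $L\le\lambda$ at $\psi_-=\min(\psi_0,\psi_*)$. Hence $\ell<2\lambda$ on all of $[\psi_-,\pi/2]$. This interval contains $\psi_0$, so by the principle all its segments are chords of $Q$.

**Step 3: $P$ varies.** Put $p_0=(2c^2-1)^2=1-4c^2\sigma^2\in[0,1)$.

At $\psi=\pi/2$ we have $A_i<1-2c^2\le0$, so $P>p_0$.

At $\psi_*$ we have $B_1+B_2=B_1B_2$, and hence $B_1B_2\ge4$. Therefore
$$P=1-c^2\sigma^2B_1B_2\le p_0 .$$

Along this arc of symmetric chords, $P$ thus takes every value in some interval inside $(0,1)$. Proposition 1 applies. ∎

## 4. Planar tables: the rest of Theorem A

### Simply connected tables

Let $Q$ be as in part 2. A disc is *inscribed* if it lies in $\overline Q$. Two contact points of an inscribed disc span a symmetric chord with $B_1,B_2\ge0$.

If $\kappa'(s)\neq0$, the osculating circle at $s$ crosses $\partial Q$. Every inscribed disc tangent at $s$ then has curvature greater than $\kappa(s)$. So the largest such disc has a second contact point, and $B_i>0$ at the end $s$.

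**Step 1: a limiting arc.** Consider the closed boundary arcs whose endpoints are contact points of one inscribed disc, with $\kappa'\ne0$ at one endpoint at least. Take such arcs $I_m$ with lengths tending to the infimum. After passing to a subsequence, $I_m\to I_\infty$ and the discs converge to an inscribed disc $D$.

If $I_\infty$ is a point, then $D$ is the osculating disc there. Otherwise we claim that $I_\infty\subset\partial D$.

Suppose that $\kappa'(s)\ne0$ at an interior point $s$ of $I_\infty$. Let $D'$ be the largest inscribed disc at $s$, and let $s'$ be another of its contact points. If $D'=D$ or $s'\in I_\infty$, we obtain an admissible arc shorter than $I_\infty$, which is impossible.

In the remaining case the chord $ss'$ crosses the chord of $I_\infty$. The difference of the powers of a point with respect to the two circles is an affine function. It is nonnegative at the ends of one chord and nonpositive at the ends of the other, so it vanishes at all four ends. The circles then share four points, contradicting $D'\ne D$.

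So $\kappa$ is constant on $I_\infty$. As $I_\infty$ is tangent to $\partial D$ at both ends, the claim follows.

Let $I$ be the maximal closed interval of constant curvature containing $I_\infty$. It is a point or a proper arc of $\partial D$. The function $P$ equals $1$ on chords of $I$, and it extends continuously by $1$ to the diagonal $s_1=s_2$. The same holds for each $A_i$. So for large $m$ the chords $z_m$ of the arcs $I_m$ satisfy
$$z_m\in Z,\qquad 0<P(z_m)<1,\qquad P(z_m)\to1.\tag{4}$$

**Step 2: a regular neighbourhood.** Any two distinct boundary points close enough to $I$ span a chord. Away from the diagonal this follows from openness, because $D$ is inscribed. Near the diagonal it follows from $\kappa>0$.

At a point of $Z$ where $\nabla F=0$ we have $\kappa(s_1)=\kappa(s_2)$. Differentiating (1) shows that the Hessian of $F$ there is $\operatorname{diag}(\kappa'(s_1),\kappa'(s_2))$. So either the common curvature is a critical value of $\kappa$, or the point is one of countably many nondegenerate critical points of $F$. By Sard's lemma, these common curvatures and the critical values of $\kappa$ together form a null set.

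The curvature is nonconstant immediately outside each end of $I$. We can therefore choose $s_-<I<s_+$, arbitrarily close to $I$, with $\kappa(s_\pm)$ outside this null set. Put
$$\Delta=\{s_-\le s_1<s_2\le s_+\}.$$
Then $\nabla F\neq0$ at the points of $Z$ on the two edges $s_1=s_-$ and $s_2=s_+$. Moreover,
$$F=\tfrac16\kappa'(s_1)(s_2-s_1)^2+O(|s_2-s_1|^3),$$
so $Z$ stays away from the corners $(s_-,s_-)$ and $(s_+,s_+)$.

**Step 3: $P$ varies.** Suppose that $P$ is locally constant on $Z\cap\{0<P<1\}$ near $\Delta$. For large $m$, the sets
$$E_m=\{z\in Z\cap\Delta:P(z)=P(z_m)\}$$
are nonempty and compact.

If infinitely many of them meet the two edges, they accumulate at an edge point $z\in Z$ with $P(z)=1$. Near $z$ the set $Z$ is a smooth arc. On this arc $P$ takes all values between some $P(z_m)$ and $1$, contradicting local constancy.

Otherwise some $E_m$ lies in the interior of $\Delta$. By local constancy it is a compact one-manifold without boundary, so it contains a smooth simple closed curve. Along this curve $\nabla F$ is a nonvanishing normal field, so somewhere it points in the direction $(1,1)$. There $A_1,A_2>1$, contradicting $P<1$.

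Proposition 1 now proves part 2.

### Tables with holes

For part 3, apply this argument to the domain enclosed by the outer boundary. Now $I$ is a point, so all chords near $\Delta$ can be made short enough to miss the holes.

If the outer boundary is a circle, collisions with it and flights across it preserve $u$ and $|w|$. Orbits with $u$ close to $1$ stay near the circle and miss the holes. They give a nontrivial invariant set.

### Corners

Let the corner have angle $\pi-2\psi_0$ and one-sided curvatures $\kappa_1,\kappa_2$. Take $q_1$ at arclength $x$ before the corner and $q_2$ at arclength $\rho x$ after it. The function $F$ is smooth in $(x,\rho)$ up to $x=0$, where it has a simple zero at $\rho=1$. This gives symmetric chords with
$$2\psi=2\psi_0+(\kappa_1+\kappa_2)x+O(x^2),\qquad \ell=2x\cos\psi_0+O(x^2).$$
With $A_0=1-2c^2\sin^2\psi_0\in(-1,1)$, we get
$$A_i=A_0-c^2\kappa_{3-i}\,x\sin2\psi_0+O(x^2).$$
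If $\kappa_1\kappa_2>0$, then $P$ is nonconstant and lies in $(0,1)$ for small $x>0$, whether or not $A_0=0$. Proposition 1 proves part 4 and completes Theorem A. ∎

## 5. Proof of Theorem B

Generic ergodicity of specular billiards is proved by approximating with polygons or hyperbolic tables [KMS, Tr]. No comparable supply is known here. We instead use walls with random microscopic pockets. The idea that a microstructure produces a Markov chain is taken from Feres's random billiards [F].

### Reduction to an approximation problem

For $\varphi\in C_c(\mathbb R^2\times S^2)$, let $\varphi_Q$ be its mean over $Q\times S^2$. With $\Phi$ the billiard flow, put
$$\mathcal V(Q,\varphi)=\inf_{\tau>0}\Big\|\frac1\tau\int_0^\tau\varphi\circ\Phi^r\,dr-\varphi_Q\Big\|_{L^2(Q\times S^2)} .$$
By the mean ergodic theorem, this is the norm of the projection of $\varphi-\varphi_Q$ onto the invariant functions. So $Q$ is ergodic exactly when $\mathcal V(Q,\varphi)=0$ for a countable dense set of $\varphi$.

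Almost every orbit has only finitely many collisions before time $\tau$, all transverse. Such an orbit depends continuously on the boundary in the $C^1$ topology. Hence $\mathcal V(\cdot,\varphi)$ is upper semicontinuous. For the same reason it is upper semicontinuous when corners are rounded within shrinking neighbourhoods.

By Baire's theorem, it suffices to prove the following.

**Proposition 3.** *Let $Q$ be a $C^\infty$ Jordan domain, and fix $\varphi$ and $\eta>0$. There are piecewise smooth Jordan domains $Q'$ with $\mathcal V(Q',\varphi)<\eta$ whose boundary parametrizations and their derivatives are uniformly as close as desired to those of $Q$.*

### Random pockets

Scale $\partial Q$ to length one, and normalize $\mu$ to be a probability. Fix a small $\delta>0$ such that $\arccos(1-2c^2\sin^2\delta)/\pi$ is irrational.

Divide $\partial Q$ into $m$ equal *cells*, and put $\epsilon=m^{-2}$. Independently for each cell, choose $(\xi,\theta)$ uniformly in $[0,1)\times(-\delta,\delta)$. Mark the points of $\epsilon(\xi+\mathbb Z)$ in that cell. If $|\theta|<\delta-1/m$, replace each arc between consecutive marks by two sides of an outward triangle, erected on the segment joining the marks, with base angles $\delta+\theta$ and $\delta-\theta$.

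Let $\omega$ denote all these choices. For large $m$ we obtain a Jordan domain $Q_\omega\supset Q$. It is $O(\delta)$-close to $Q$ in the required sense, and the added area is $O(\epsilon)$.

Let $T_\omega$ be the first return map of the flow of $Q_\omega$ to the section $M$ of inward vectors on $\partial Q$. It preserves $\mu$. One step consists of a flight across $Q$, followed by a reflection or by a visit to a single pocket.

### The limiting chain

Define a Markov chain $X_j=(s_j,v_j)$ on $M$ as follows. From $X_{j-1}$, fly to the next boundary point $s_j$. Draw a fresh pair $(\xi,\theta)$. Send the particle into the triangle with base angles $\delta\pm\theta$, erected outward on a unit segment parallel to $t(s_j)$, through the point $\xi$ of its base. Let $v_j$ be the exit velocity.

Poincaré recurrence in the closed triangle shows that the particle almost surely exits after finitely many transverse collisions. The passage preserves flux measure, so $\mu$ is stationary. We start the chain from $\mu$.

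**Lemma 4.** *The chain is ergodic.*

*Proof.* Let $f$ be bounded, with $f(X_1)=f(X_0)$ almost surely. We must show that $f$ is constant. For almost every $s$, the value of $f(s,\cdot)$ at the exit velocity is almost surely determined by the entry velocity alone.

Let $U$ be a relatively compact open subset of the outgoing hemisphere. Take $\alpha=\delta+\theta$ small and $\xi\in[\frac13,\frac23]$. Let $\mathcal C_\alpha$ be the collision map of the long side of the triangle, and $(a_\alpha,n_\alpha,b_\alpha)$ its frame. A particle entering with velocity $v\in\mathcal C_\alpha U$ hits only that side. So $f(s,\mathcal C_\alpha v)$ is locally independent of $\alpha$.

Differentiate in $\alpha$ in the sense of distributions. On $U$, the function $f(s,\cdot)$ is annihilated by the infinitesimal rotation about $a_\alpha\times\partial_\alpha a_\alpha=\pm c\,b_\alpha$. The vectors $b_\alpha=ce-\sigma t_\alpha$ span $\mathbb R^3$, because $c\sigma\ne0$. Hence $f(s,\cdot)$ is constant, and $f=f(s)$.

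Now $f(s_0)=f(s_1)$ for almost every chord. The set of chords is open, and every boundary point is the end of a chord. So $f$ is locally almost everywhere constant on the connected curve $\partial Q$, and hence constant. ∎

**Lemma 5.** *Almost surely the points $s_1,s_2,\dots$ are distinct.*

*Proof.* It suffices to show that, for almost every entry velocity $v$, the planar exit direction has no atoms. Then $s_{j+1}$ almost surely avoids all earlier points.

Changing $\theta$ rotates both sides of the triangle by the same angle. Let $\rho_\theta$ be that rotation. The exit velocity is $\rho_\theta W\rho_\theta^{-1}v$, where $W$ is one of the countably many nonempty alternating products of the two half-turns belonging to $\theta=0$. Call their axes $a_1,a_2$. Then $a_1\cdot a_2=1-2c^2\sin^2\delta$.

No such $W$ fixes $e$. By the choice of $\delta$, an even product is a nontrivial rotation about $a_1\times a_2$. An odd product is a half-turn about an axis perpendicular to $a_1\times a_2$. But $e$ is neither parallel nor perpendicular to $a_1\times a_2$.

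Identify the plane with $\mathbb C$, and write $\zeta$ for the planar part of $v$. The planar part of $Wv$ has the form $k_0\zeta+k_1v_0+k_2\bar\zeta$. Since $W\in SO(3)$ and $We\ne e$, we have $(k_1,k_2)\ne(0,0)$. The planar exit velocity is
$$k_0\zeta+k_1v_0e^{-i\theta}+k_2\bar\zeta e^{-2i\theta}.$$
If $v_0\zeta\neq0$, this lies on a given real line for only finitely many $\theta$. ∎

**Lemma 6.** *Fix $N$, and let $x$ have law $\mu$ and be independent of $\omega$. As $m\to\infty$, the sequence $(x,T_\omega x,\dots,T_\omega^Nx)$ converges in law to $(X_0,\dots,X_N)$.*

*Proof.* Let $X^m_j$ be the stationary chain obtained by resampling $\omega$ at every step. Outside an event of probability $O_\delta(N/m)$, each of its first $N$ steps enters a pocket. The phase of the entry point relative to the marks is uniform, and is independent of $\theta$ and of the past. We may therefore drive $X^m$ and $X$ by the same initial state, phases and angles.

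Magnified by $1/\epsilon$, each pocket converges to the model triangle. The limiting trajectory almost surely has finitely many collisions and crossings, all transverse. By induction, $X^m_j\to X_j$ in probability for $j\le N$.

By Lemma 5, the probability that $X^m$ uses some cell twice in $N$ steps tends to zero. Until a cell is used twice, $X^m$ and the orbit of $T_\omega$ have the same law, because the cells are independent. ∎

### Proof of Proposition 3

For $x\in M$, let $\hat\varphi(x)$ be the integral of $\varphi-\varphi_Q$ along the flight from $x$ across $Q$. Then $\hat\varphi\in L^1(\mu)$ has mean zero.

Let $f_\omega$ be the projection of $\varphi-\varphi_{Q_\omega}$ onto the invariant functions of the flow of $Q_\omega$. It is bounded by $2\|\varphi\|_\infty$, and it defines a $T_\omega$-invariant function on $M$. Discarding the pockets and using this invariance gives
$$\mathcal V(Q_\omega,\varphi)^2=\int_{Q_\omega\times S^2}f_\omega\,(\varphi-\varphi_{Q_\omega})\le C\Big\|\frac1N\sum_{j<N}\hat\varphi\circ T_\omega^j\Big\|_{L^1(\mu)}+O(\epsilon),$$
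with $C$ independent of $N$, $m$ and $\omega$.

Approximate $\hat\varphi$ in $L^1$ by bounded continuous functions and apply Lemma 6. As $m\to\infty$, the expectation of the right side tends to
$$C\,\mathbb E\Big|\frac1N\sum_{j<N}\hat\varphi(X_j)\Big| .$$
By Lemma 4 this tends to zero as $N\to\infty$. Choose $\delta$ small, then $N$ large, then $m$ large. Some $\omega$ then has $\mathcal V(Q_\omega,\varphi)<\eta$. This proves Proposition 3 and Theorem B. ∎

## 6. Proof of Theorem C

Place the centre of the circle at the origin, and let $q_*$ be the corner. The boundary consists of a circular arc and two flat sides. We find a first integral and then use a spherical form of Bunimovich's defocusing mechanism [B, GSG] on its level sets.

### A first integral

Put
$$X(q)=ce-\sigma\,e\times q,\qquad J=X(q)\cdot v .$$
During flight $\dot X=-\sigma\,e\times v$, so $J$ is constant.

Every tangent line of $\partial Q$ touches the unit circle, so $q\cdot n=-1$ on $\partial Q$. This gives $a\cdot X=0$, and hence $\mathcal CX=-X$. Thus $J$ changes sign at each collision, and $|J|$ is conserved. On the arc, $X=b$ and $J=w$.

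Let $r=X(q_*)/|X(q_*)|$. For $q\in\overline Q$,
$$X(q)\cdot r=\frac{c^2+\sigma^2q\cdot q_*}{\sqrt{c^2+\sigma^2d^2}}\ \ge\ J_0:=\frac{c^2-\sigma^2d}{\sqrt{c^2+\sigma^2d^2}}\in(0,c).$$
We prove that there is a positive exponent almost everywhere on the invariant set $\{|J|<J_0\}$.

### Unfolding

Follow an orbit that leaves the arc with velocity $v$, until it next hits the arc. After $j$ flat collisions its velocity is $Wv$, where $W\in SO(3)$ is the product of the half-turns so far. The path $\tilde X=(-1)^jW^{-1}X$ is continuous, and $\tilde X\cdot v$ is constant, equal to the initial value of $J$.

Let $\chi$ be the polar angle of the projection of $\tilde X$ to the plane $v^\perp$, oriented by $v$, with $\chi=0$ initially. On each flight, in terms of the current velocity and the current $J$,
$$v\cdot(X\times\dot X)=\sigma(c-v_0J)\ge\sigma(c-J_0)>0 .$$
This expression is unchanged by unfolding. So $\chi$ increases at a rate bounded away from zero.

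Both flat half-turns send $r$ to $-r$. Hence $\tilde X\cdot r=X\cdot r\ge J_0$, and
$$(\tilde X-Jv)\cdot r\ge J_0-|J|>0 .$$
The projected path therefore stays in an open half-plane bounded by a line through the origin. Consequently almost every such orbit returns to the arc, and its final angle $\Lambda$ satisfies $\Lambda<\pi$.

The first and last flights each contain a full chord of the unit circle. Let $\chi_1,\chi_2$ be the values of $\chi$ at the midpoints of these chords. Then
$$0<\chi_1\le\chi_2<\Lambda<\pi,\tag{5}$$
and $\chi_1<\chi_2$ if a flat collision occurs.

At a midpoint, $e\times q$ is parallel to $\bar v$. So there the projections of $X$ and $e$ orthogonal to the velocity span the same line.

### An invariant cone

On the arc, consider a variation $(\delta s,\delta u)$ with $w$ fixed. The collision does not change $(s,u)$. On either side of the collision, with $v_n=v\cdot n$,
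$$\delta v=\Omega\times v,\qquad \Omega=\delta s\;e-\frac{\delta u}{v_n}\,X,\qquad v\cdot(X\times e)=\sigma v_n .$$
Flights leave $\delta v$ unchanged, and flat collisions act on it by their half-turns. So, after unfolding, the line spanned by the projection of $\Omega$ to $v^\perp$ is constant between arc collisions. Measure its angle modulo $\pi$.

At departure $v_n>0$, and $\delta s\,\delta u\le0$ says that this angle lies in $[0,\chi_1]$. At arrival $v_n<0$, and $\delta s\,\delta u\ge0$ says that it lies in $[\chi_2,\Lambda]$.

By (5), the derivative of the return map to the arc preserves the cone $\{\delta s\,\delta u\le0\}$. It maps the cone strictly inside itself whenever a flat collision occurs. Its determinant is $\pm1$, since the return map preserves both $ds\,du\,dw$ and $|w|$.

Almost every orbit does meet a flat side. Along an orbit that never does, $u$ is constant and $w$ alternates in sign. Each flight advances $s$ by $2\psi$, where
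$$\cot\psi=\frac{cu-\sigma w}{\sqrt{1-u^2-w^2}} .$$
For $|w|<c$ this is strictly increasing in $u$. So for almost every $(u,w)$, the map $T^2$ would rotate $s$ irrationally, and the orbit could not stay on a proper arc.

### Exponents and entropy

We use two published results.

- **Wojtkowski [W1].** Consider a log-integrable cocycle of $2\times2$ matrices of determinant $\pm1$ over a probability-preserving map. If it preserves a pair of opposite quadrants, and almost surely eventually does so strictly, then its top exponent is positive almost everywhere.
- **Katok and Strelcyn [KS].** Let $T$ preserve a smooth probability measure and be a $C^2$ diffeomorphism off a closed singular set. Suppose the $\epsilon$-neighbourhood of that set has measure $O(\epsilon^\alpha)$ for some $\alpha>0$, and the first two derivatives of $T^{\pm1}$ are bounded by a negative power of the distance to it. Then the entropy equals the integral of the sum of the positive exponents.

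Our map is semialgebraic in $(q,u,w)$. It is therefore analytic off a closed semialgebraic set of positive codimension, and Łojasiewicz's inequality supplies the derivative bounds. So the hypotheses of [KS] hold.

In particular, $\log^+\|DT^{\pm1}\|$ is integrable, and the same follows for the return map. By [W1] the return map has a positive exponent almost everywhere on $\{|J|<J_0\}$. The return time is integrable, so $T$ does too. The entropy formula gives $h_\mu(T)>0$. ∎
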